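\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{klem}[lem]{Key Lemma}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{quest}[lem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Ellipticity, unitary characters, and the universal cover]
{Ellipticity, unitary characters, and the homology of the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension $n\ge7$ there is a closed manifold which is elliptic in the sense of Gromov and whose universal cover has an infinite Betti number. We also show that, for $k\ge2$, the module $\Z[\Z^k]/(f)$ occurs in the homology of the universal cover of a closed elliptic manifold with fundamental group $\Z^k$ if and only if the Laurent polynomial $f$ has no zeros on the unit torus.
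\end{abstract}

\maketitle

\section{Introduction}

Elliptic manifolds go back to Gromov \cite[2.41]{Gro}, who raised the problem of describing their topology. The main recent advances are due to Berdnikov, Guth and Manin \cite{BGM} and to Manin and Prywes \cite{MP}. Here we decide whether the finiteness known for the finite covers of a closed elliptic manifold extends to its universal cover. It does not, and we find the exact condition under which an Alexander polynomial can occur.

All manifolds below are connected and oriented.

\begin{defn}
A closed Riemannian $n$-manifold $M$ is \emph{elliptic} if there is a Lipschitz map $\varphi\colon\R^n\to M$ with
\[
\limsup_{R\to\infty}R^{-n}\int_{B_R(0)}\varphi^*\vol_M>0 .
\]
It is \emph{quasiregularly elliptic} if there is a nonconstant continuous map $\varphi\colon \R^n\to M$ of class $W^{1,n}_{\rm loc}$ with $|D\varphi|^n\le K\det D\varphi$ almost everywhere, for some constant $K$.
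\end{defn}

Neither property depends on the metric, and both pass to finite covers. The basic examples of elliptic manifolds are those that receive a map of positive degree from a torus. A simply connected example which is not of this kind is given in \cite[Remark 5.2]{BGM}.

Our construction rests on the action of the fundamental group on the higher homotopy groups. This action can make huge multiples of a homotopy class cheap to represent by Lipschitz maps. We use it to carry an obstruction off to infinity along a sparse network, in a situation where it cannot be cancelled locally.

\subsection{}
Suppose that $M^n$ is closed and either elliptic or quasiregularly elliptic. The following facts are known.
\begin{enumerate}[$\diamond$]
\item The group $\pi_1M$ has polynomial growth of order at most $n$, by Gromov \cite[2.42]{Gro} and Varopoulos \cite[X.5.1]{VSC}. Manin and Prywes \cite{MP} showed that it is virtually abelian.
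\item The algebra $H^*(M;\R)$ embeds in the exterior algebra $\bigwedge^*\R^n$. This is due to Berdnikov, Guth and Manin \cite{BGM} in the elliptic case. In the quasiregular case it is due to Heikkil\"a and Pankka \cite{HP}, following Bonk and Heinonen \cite{BH} and Prywes \cite{Pry}. Hence every finite cover of $M$ has total Betti number at most $2^n$.
\item For simply connected formal manifolds, the existence of such an embedding is also sufficient for ellipticity \cite{BGM}.
\item An elliptic manifold whose fundamental group is virtually $\Z^n$ is aspherical \cite[2.45]{Gro}.
\item On the other hand, $(T^{n-l}\times S^l)\#\Sigma$ is elliptic whenever $2\le l\le n-1$ and $\Sigma$ is a simply connected rational homology sphere \cite{MP}.
\end{enumerate}
The last result is the closest predecessor of this paper. In those examples the integral homology of the universal cover $\tilde M$ can be infinitely generated, but the excess is torsion. So the list leaves the following finiteness problem open: \emph{must the universal cover of a closed elliptic manifold have finite Betti numbers?} It is a part of Gromov's problem, although we do not know of a place where it is recorded in this form.

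\subsection{}
The rational homology of $\tilde M$ is governed by the \emph{jump locus}
\[
\cV(M)=\{\chi\in\Hom(\pi_1M,\C^*) : H^*(M;\C_\chi)\ne0\},
\]
where $\C_\chi$ is the flat line bundle with holonomy $\chi$. Finite covers detect only the characters of finite order. We begin with a restriction that concerns all unitary characters.

\begin{main}[Isolation Theorem]\label{A}
Let $M$ be a closed elliptic or quasiregularly elliptic manifold. Then every unitary character in $\cV(M)$ is an isolated point of $\cV(M)$.
\end{main}

\begin{ex}
Put $\Lambda=\Z[\Z^k]=\Z[t_1^{\pm1},\dots,t_k^{\pm1}]$, where $k\ge2$. In Section \ref{s:man} we associate with each $f\in\Lambda$ a closed $(k+5)$-manifold $M_f$ with fundamental group $\Z^k$.

Take $k=2$ and $f=2t_1^2-3t_1+2$. The roots of this quadratic lie on the unit circle and are not roots of unity. It follows that every finite cover of $M_f$ has the real cohomology algebra of $T^2\times S^5$ (Remark \ref{r:covers}), so the obstructions listed above do not apply. By Theorem \ref{A}, the manifold $M_f$ is neither elliptic nor quasiregularly elliptic.
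\end{ex}

\subsection{}
Our principal result shows that, for hypersurfaces in the jump locus of an elliptic manifold, Theorem \ref{A} is the only restriction. A \emph{unitary zero} of $f\in\Lambda$ is a zero with $|t_1|=\dots=|t_k|=1$.

\begin{main}[Realization Theorem]\label{B}
Let $k\ge2$ and $f\in\Lambda$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The polynomial $f$ has no unitary zeros.
\item There is a closed elliptic $(k+5)$-manifold $M$ with $\pi_1M=\Z^k$ such that $\Lambda/(f)$ is a direct summand of $H_3(\tilde M;\Z)$.
\item There is a closed elliptic manifold $M$ with $\pi_1M=\Z^k$ such that $\Lambda/(f)$ is a subquotient of $H_i(\tilde M;\Z)$ for some $i$.
\end{enumerate}
\end{main}

This answers the finiteness problem in the negative.

\begin{main}[Infinite Betti numbers]\label{C}
For every $n\ge7$ there is a closed elliptic $n$-manifold $M$ with $\dim H_3(\tilde M;\Q)=\infty$.
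\end{main}

\begin{ex}
For $f=3+t_1+t_2$, the $7$-manifold $M_f$ is elliptic, and each of its finite covers has the real cohomology algebra of $T^2\times S^5$. Its universal cover has infinite third Betti number. In particular, no finite cover of $M_f$ is a nilpotent space, and none has the homotopy type of a bundle over $T^2$ with closed simply connected fiber.
\end{ex}

Theorems \ref{B} and \ref{C} concern Lipschitz maps only. We do not know whether they hold for quasiregular maps, and they do not amount to a classification of elliptic manifolds.

\subsection{}
The paper is arranged as follows. Section \ref{s:dist} contains the estimate for Lipschitz representatives of homotopy classes that drives the construction. In Section \ref{s:iso} we prove Theorem \ref{A}; that section can be read on its own. In Section \ref{s:man} we define the manifolds $M_f$. Theorems \ref{B} and \ref{C} are proved in Section \ref{s:real}, and Section \ref{s:open} lists some remaining questions.

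\section{Lipschitz maps and distortion of homotopy classes}\label{s:dist}

\subsection{Conventions}
Compact polyhedra carry piecewise Euclidean length metrics. A continuous map between them that is Lipschitz on a subpolyhedron is homotopic, relative to that subpolyhedron, to a Lipschitz map. We use this fact without comment. We write $I=[0,1]$ and $\Lip_+\alpha=\max\{1,\Lip\alpha\}$.

A \emph{spheroid} in a pointed space $(Z,z)$ is a map $\alpha\colon(I^r,\partial I^r)\to(Z,z)$. Homotopies of spheroids are taken relative to $\partial I^r$. For a positive integer $L$, we denote by $L\alpha$ the concatenation of $L$ copies of $\alpha$ in the last coordinate.

\subsection{Cheap multiples}
Distortion in homotopy groups was introduced by Gromov \cite[Chapter 7]{Gro}. The device of rounding a multiple of $1/f$, used below, is familiar from the theory of expansive algebraic $\Z^k$-actions; compare \cite{LS}.

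\begin{klem}\label{l:key}
Let $Z$ be a compact polyhedron with $\pi_1(Z,z)=\Z^k$, and let $\mu\in\pi_r(Z,z)$ with $r\ge2$. Assume that $f\mu=0$ for some $f\in\Lambda$ without unitary zeros. Fix an integer $d\ge1$.

Then for every sufficiently large integer $\lambda$, with $L=\lambda^d$, there are a constant $C$, spheroids $\alpha_j$ with $[\alpha_0]=\mu$, and homotopies $G_j$ from $L\alpha_j$ to $\alpha_{j+1}$ such that
\[
\Lip\alpha_j\le C\lambda^j\quad\text{and}\quad \Lip G_j\le C\lambda^j\qquad\text{for all } j\ge0 .
\]
\end{klem}

\begin{proof}
The constants $C_0,C_1,\dots$ in this proof do not depend on $L$.

The function $1/f$ is real analytic on the unit torus. Its Fourier coefficients $c_g$, $g\in\Z^k$, are therefore exponentially decreasing, and they are real because $f$ has real coefficients. Choose $C_0$ so that $\sum L|c_g|\le1$, the sum being taken over $|g|>C_0\log L$. Define $u\in\Lambda$ by letting $u_g$ be an integer nearest to $Lc_g$ if $|g|\le C_0\log L$, and $u_g=0$ otherwise. Then
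\[
h:=L-fu=f\cdot(L/f-u)
\]
lies in $\Lambda$, and $L\mu=h\mu$. The first expression for $h$ bounds its support, and the second bounds its $\ell^1$-norm. So we can write
\[
h=\sum_{i=1}^s\pm g_i,\qquad s\le C_1(\log L)^k,\qquad |g_i|\le C_1\log L .
\]
Represent $g_i$ by a constant speed loop $\gamma_i$ of length at most $C_2\log L$.

Put $J=[\frac14,\frac34]^r$, and place $s$ cubes of side $1/(2s)$ in a row inside $J$. Given a spheroid $\alpha$, define a spheroid $h*\alpha$ as follows. On the concentric cube of half the size inside the $i$th cube, it is a rescaled copy of $\alpha$, reflected if the $i$th sign is negative. On the rest of the $i$th cube it runs radially along $\gamma_i$. Elsewhere it equals $z$. Then $[h*\alpha]=h[\alpha]$ and
\[
\Lip_+(h*\alpha)\le A\Lip_+\alpha,\qquad\text{where } A=C_3(\log L)^{k+1}.
\]
The same operation applies to homotopies, with the same bound. We take $\lambda$ so large that $2A\le\lambda$.

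We claim that if $\alpha=z$ outside $J$, then $L(h*\alpha)$ and $h*(L\alpha)$ are joined by a homotopy with Lipschitz constant at most $C_L\Lip_+\alpha$, where $C_L$ does not depend on $\alpha$. To see this, let $Z'$ be the wedge of $S^r=\partial I^{r+1}$ and $s$ circles. Regard $J$ as a subset of a face of $S^r$, away from the base point. Fix a Lipschitz spheroid $\iota$ in $S^r$ that is the identity on $J$ and maps $I^r\setminus J$ off the interior of $J$. Define $h*$ in $Z'$ using the $s$ circles as the loops. The spheroids $L(h*\iota)$ and $h*(L\iota)$ represent the same element of $\pi_rZ'$, so we may fix a Lipschitz homotopy between them. Let $\bar\alpha\colon Z'\to Z$ be $\gamma_i$ on the $i$th circle, $\alpha$ on $J$, and $z$ on the rest of $S^r$. Its Lipschitz constant is at most a fixed multiple of $\Lip_+\alpha$, and $\bar\alpha\circ\iota=\alpha$. Composing the fixed homotopy with $\bar\alpha$ proves the claim.

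Now choose a Lipschitz spheroid $\alpha_0$ that represents $\mu$ and equals $z$ outside $J$. Put $\alpha_{j+1}=h*\alpha_j$, so that $\Lip_+\alpha_j\le A^j\Lip_+\alpha_0$. Since $L\mu=h\mu$, there is a Lipschitz homotopy $G_0$ from $L\alpha_0$ to $\alpha_1$. Let $G_{j+1}$ be the concatenation
\[
L\alpha_{j+1}=L(h*\alpha_j)\simeq h*(L\alpha_j)\simeq h*\alpha_{j+1}=\alpha_{j+2}
\]
of the homotopy from the claim and of $h*G_j$. Then
\[
\Lip_+G_{j+1}\le2\max\{C_LA^j\Lip_+\alpha_0,\ A\Lip_+G_j\}.
\]
By induction, $\Lip G_j\le C(2A)^j\le C\lambda^j$.
\end{proof}

\section{Isolation of unitary characters}\label{s:iso}

This section contains the proof of Theorem \ref{A}. We normalize $M^n$ to have volume $1$.

\subsection{Preliminary lemmas}
The first lemma is a version of the first order deformation argument for jump loci of Green and Lazarsfeld \cite{GL} and Libgober \cite{Lib}.

\begin{lem}\label{l:hodge}
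Suppose that a unitary character $\chi$ is a nonisolated point of $\cV(M)$. Then, for some $0<p<n$, there are closed complex forms $\theta$ and $c$ of degrees $1$ and $n-1$, a closed $p$-form $a$ with values in $\C_\chi$, and a closed $(n-p)$-form $b$ with values in $\C_{\bar\chi}$, such that the four forms
\[
\theta\wedge a,\qquad\theta\wedge b,\qquad a\wedge b-\vol_M,\qquad\theta\wedge c-\vol_M
\]
are exact.
\end{lem}

\begin{proof}
Let $\chi_j\ne\chi$ be points of $\cV(M)$ that converge to $\chi$. The cohomology $H^*(M;\C_{\chi_j})$ is computed by the differential $d_j=d+\varepsilon_j\theta_j\wedge$ on forms with values in the flat Hermitian bundle $\C_\chi$. Here $\varepsilon_j\to0^+$, and $\theta_j$ is a complex harmonic $1$-form with $\|\theta_j\|_{L^2}=1$. After passing to a subsequence, $\theta_j\to\theta$, and for a fixed $p$ there are $p$-forms $a_j$ with
\[
d_ja_j=0,\qquad d_j^*a_j=0,\qquad\|a_j\|_{L^2}=1 .
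\]
By the inequality of G\aa rding and the theorem of Rellich, a further subsequence converges in $L^2$ to a harmonic form $a$ of norm $1$.

The forms $\theta_j\wedge a_j=-\varepsilon_j^{-1}da_j$ are orthogonal to all harmonic forms. Hence so is the closed form $\theta\wedge a$, which is therefore exact. In the same way, the equation $d_j^*a_j=0$ shows that $a$ is orthogonal to $\theta\wedge e$ for every harmonic $(p-1)$-form $e$ with values in $\C_\chi$. Put $b=\overline{*a}$. Then $b$ is closed, $\int a\wedge b=1$, and $\int\theta\wedge e\wedge b=0$ for all such $e$. By Poincar\'e duality, $\theta\wedge b$ is exact. Finally, put $c=\overline{*\theta}$, so that $\int\theta\wedge c=1$.

If $p=0$ or $p=n$, then $a$ or $b$ is a nonzero parallel section. In that case $\chi$ is trivial and $\theta$ is exact, which is impossible.
\end{proof}

The second lemma is the scaling limit of \cite{BGM,HP,MP}, carried out with unitary coefficients. It uses two published results.

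First, let $\varphi\colon\R^n\to M$ be nonconstant and quasiregular, and suppose that $H^i(M;\R)\ne0$ for some $0<i<n$. Then there are balls $B_j\subset\R^n$ such that
\begin{equation}\label{e:balls}
A_j:=\int_{B_j}\varphi^*\vol_M\to\infty\quad\text{and}\quad A_j\le C\int_{\frac12B_j}\varphi^*\vol_M ;
\end{equation}
see \cite[Section 3]{Pry} and \cite[Section 2]{MP}. Second, on a ball $\mathbb B\subset\R^n$ and for $1<s<\infty$, there is a bounded linear operator from $L^s$ forms to $W^{1,s}$ forms that assigns a primitive to every closed form of positive degree \cite{IL}.

\begin{lem}\label{l:limit}
Let $M$ be elliptic or quasiregularly elliptic, with $n\ge2$ and $H^1(M;\R)\ne0$. Let $\omega_1,\dots,\omega_l$ be closed forms on $M$ with values in flat Hermitian line bundles, of degrees $0<p_i<n$. Then there are complex forms $\omega_i'\in L^{n/p_i}(\mathbb B)$ on the unit ball, and a nonzero distributional $n$-form $\vol'$, with the following properties.
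\begin{enumerate}[\rm(a)]
\item If $\omega_i\wedge\omega_{i'}$ is exact, then $\omega_i'\wedge\omega_{i'}'=0$.
\item If $\omega_i$ and $\omega_{i'}$ have dual coefficient bundles and $\omega_i\wedge\omega_{i'}-\vol_M$ is exact, then $\omega_i'\wedge\omega_{i'}'=\vol'$.
\end{enumerate}
\end{lem}

\begin{proof}
In the quasiregular case take $B_j$ and $A_j$ as in \eqref{e:balls}. In the elliptic case take balls $B_j=B_{R_j}(0)$ that realize the upper limit in the definition, and put $A_j=R_j^n$. In both cases $\int_{B_j}|D\varphi|^n\le CA_j$.

Trivialize the pullbacks of the flat bundles to $\R^n$ by parallel unit sections, compatibly with duality. Let $T_j\colon\mathbb B\to B_j$ be the homothety. For a smooth form $\omega$ of degree $p\ge1$, put
\[
\omega^{(j)}=A_j^{-p/n}\,T_j^*\varphi^*\omega .
\]
These forms are bounded in $L^{n/p}(\mathbb B)$. Moreover, if $\gamma$ has positive degree, then $(d\gamma)^{(j)}=A_j^{-1/n}d(\gamma^{(j)})\to0$ in the sense of distributions.

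Pass to a subsequence such that $\omega_i^{(j)}\to\omega_i'$ weakly in $L^{n/p_i}$ and $\vol_M^{(j)}\to\vol'$ as distributions. The limit $\vol'$ is nonzero. In the quasiregular case this holds because the forms $\vol_M^{(j)}$ are nonnegative and have mass at least $1/C$ on $\frac12\mathbb B$. In the elliptic case it holds because they are uniformly bounded and their integrals stay away from zero.

By \cite{IL} and the theorem of Rellich, $\omega_i^{(j)}=d\tau_j$, where $\tau_j\to\tau$ strongly in $L^{n/p_i}$ and $d\tau=\omega_i'$. If $p_i+p_{i'}\le n$, it follows that
\[
\omega_i^{(j)}\wedge\omega_{i'}^{(j)}=d\bigl(\tau_j\wedge\omega_{i'}^{(j)}\bigr)\longrightarrow d(\tau\wedge\omega_{i'}')=\omega_i'\wedge\omega_{i'}'
\]
as distributions. Since exact forms disappear in the limit, (a) and (b) follow.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Suppose that a unitary character is a nonisolated point of $\cV(M)$. Apply Lemma \ref{l:limit} to the forms $\theta,a,b,c$ of Lemma \ref{l:hodge}. Almost everywhere in $\mathbb B$ we obtain
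\[
\theta'\wedge a'=0,\qquad\theta'\wedge b'=0,\qquad a'\wedge b'=\theta'\wedge c',
\]
and the last form is nonzero on a set of positive measure. At a typical point of that set, $\theta'\ne0$. Then $a'$ and $b'$ are both divisible by $\theta'$ in the complex exterior algebra, so $a'\wedge b'=0$. This is a contradiction.\qed

\section{The manifolds $M_f$}\label{s:man}

From now on $k\ge2$, $m=k+1$ and $n=k+5$. We write $f=\sum f_g\,g$ and $\bar f=\sum f_g\,g^{-1}$. Prescribing a module by surgery on a link is a classical method; compare \cite{Ker,Lev}. We need a link of a special shape, obtained by spinning.

\subsection{The link}
Let $N=T^k\times S^5$ and $B=T^k\times[0,\frac\pi2]$. Denote by $\partial_0B$ and $\partial_1B$ the faces $\sigma=0$ and $\sigma=\frac\pi2$, where $\sigma$ is the last coordinate. Consider the map
\[
p\colon B\times S^2\times S^2\to N,\qquad p\bigl((t,\sigma),\xi,\eta\bigr)=(t,\ \xi\cos\sigma,\ \eta\sin\sigma).
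\]
It collapses the $\eta$-sphere over $\partial_0B$ and the $\xi$-sphere over $\partial_1B$, and it is a diffeomorphism over the interior of $B$. Fix two distinct points $o,\infty\in S^2$.

Let $\Pi\subset B$ be a small $k$-dimensional half-ball whose flat side lies in $\partial_1B$. Its curved side $\Delta_2$ is a $(k-1)$-disc of codimension two in $B$. Choose an embedded arc $\Delta_1\subset B\setminus\Delta_2$ that has both ends on $\partial_0B$, otherwise avoids $\partial B$, and has a lift to the universal cover with intersection numbers
\[
\tilde\Delta_1\cdot g\tilde\Pi=f_g\qquad(g\in\Z^k).
\]
To obtain it, let a path in $\tilde B$ visit each $g\tilde\Delta_2$ with $f_g\ne0$ and wind around it $f_g$ times. Its projection to $B$ can be perturbed to an embedding, since $\dim B\ge3$.

We make both $\Delta_i$ vertical near $\partial B$. Choose disjoint tubular neighborhoods
\[
U_i=\Delta_i\times D_i,\qquad D_1=[-2,2]^k,\qquad D_2=[-2,2]^2,
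\]
whose product structures are compatible with the collar of $\partial B$, and such that $U_1$ misses $\partial_1B$ and $U_2$ misses $\partial_0B$. The sets
\[
K_1=p(\Delta_1\times\{o\}\times S^2)\cong S^3,\qquad K_2=p(\Delta_2\times S^2\times\{o\})\cong S^{k+1}
\]
are disjoint smooth spheres in $N$. They have disjoint neighborhoods
\[
V_i=p(U_i\times S^2\times S^2)=K_i\times D_i\times S^2 .
\]
The last factor is the $\xi$-sphere for $i=1$ and the $\eta$-sphere for $i=2$. In these coordinates $K_i$ sits over the point $(0,o)$.

Let $Y_i$ be $D_i\times S^2$ with a small open ball around $(0,o)$ removed. The boundary $S_i$ of this ball is a sphere of dimension $r_i$, where $r_1=k+1$ and $r_2=3$. Let $E$ be obtained from $N$ by replacing each $V_i$ with $K_i\times Y_i$. Surgery on the link gives the closed oriented $n$-manifold
\[
M_f=E\cup(D^4\times S_1)\cup(D^{k+2}\times S_2),\qquad\partial D^4=K_1,\quad\partial D^{k+2}=K_2 .
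\]
All the spheres involved have dimension at least $3$, so $\pi_1M_f=\pi_1E=\pi_1N=\Z^k$. Let $\mu_i\in\pi_{r_i}E$ be the class of the meridian $S_i$.

\subsection{Homotopy and homology}

\begin{lem}\label{l:man}
We have $\bar f\mu_1=0$ and $f\mu_2=0$ in $\pi_*M_f$. Moreover, $\Lambda/(f)$ is a direct summand of $H_3(\tilde M_f;\Z)$.
\end{lem}

\begin{proof}
Consider the parallel copies $K_i'=K_i\times\{(0,\infty)\}\subset E$. They are null-homotopic in $M_f$. The sphere $K_1'$ lies in the slice
\[
P_1=p(B\times\{\infty\}\times S^2)\cong T^k\times D^3 ,
\]
and $K_2'$ lies in the slice $P_2=p(B\times S^2\times\{\infty\})\cong T^k\times D^3$. In particular the lifts of $K_1$ and $K_2$ are null-homologous in $\tilde N$, and their linking numbers are defined.

The sphere $g\tilde K_2$ bounds the image of $g\tilde\Pi\times S^2\times\{o\}$. This chain meets $\tilde K_1$ exactly over the points of $\tilde\Delta_1\cap g\tilde\Pi$. Hence, with signs that do not depend on $g$,
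\[
\operatorname{lk}(\tilde K_1,g\tilde K_2)=\pm f_g,\qquad\operatorname{lk}(\tilde K_2,g\tilde K_1)=\pm f_{g^{-1}} .
\]

The slice $P_1$ misses $K_1$, and it meets $K_2$ in a properly embedded disc of codimension $4$. By the Thom isomorphism and the Hurewicz theorem, $\pi_3(P_1\cap E)$ is the free $\Lambda$-module on the meridian $\mu_2$. The coefficients of a class are its linking numbers with the translates of $\tilde K_2$. In the same way, $P_2$ misses $K_2$ and meets $K_1$ in an arc of codimension $k+2$, so that $\pi_{k+1}(P_2\cap E)$ is free on $\mu_1$. Therefore, for suitable base paths,
\begin{equation}\label{e:long}
[K_1']=\pm f\mu_2\quad\text{and}\quad[K_2']=\pm\bar f\mu_1\qquad\text{in }\pi_*E .
\end{equation}
This proves the first assertion.

Since $H_3\tilde N=H_4\tilde N=0$, we have $H_3\tilde E\cong H_4(\tilde N,\tilde E)$. This module is free on $\mu_2$ if $k>2$, and free on $\mu_1,\mu_2$ if $k=2$. Up to homotopy, $M_f$ is obtained from $E$ by attaching a $4$-cell along $K_1'$, a $(k+2)$-cell along $K_2'$, and two $n$-cells. By \eqref{e:long}, $H_3\tilde M_f$ is $\Lambda/(f)$ if $k>2$, and $\Lambda/(f)\oplus\Lambda/(\bar f)$ if $k=2$.
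\end{proof}

\begin{rmk}\label{r:covers}
Suppose that $f$ vanishes at no character of finite order. Then every finite cover $M'$ of $M_f$ has the real cohomology algebra of $T^k\times S^5$.

Indeed, remove the two $n$-cells from $M_f$. Do the same for $N$, which arises from $E$ by attaching the two meridian discs and two $n$-cells. By \eqref{e:long}, the identity of $E$ extends to a map between the resulting complexes that acts on the relative chains by $\pm f$ and $\pm\bar f$. This map is a homology isomorphism with coefficients in any character of finite order. Hence $M'$ has the cohomology algebra of $T^k\times S^5$ in degrees below $n-1$. By Poincar\'e duality, the Betti numbers agree in the top two degrees as well, and the product of a basis of $H^1(M')$ pairs nontrivially with a class of degree $5$. These $k+1$ classes generate an exterior algebra, which is all of $H^*(M')$ by a dimension count.
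\end{rmk}

\section{Proof of the Realization Theorem}\label{s:real}

In Sections \ref{ss:inf}--\ref{ss:deg} we assume that $f$ has no unitary zeros, and we prove that $M=M_f$ is elliptic. Then $\bar f$ has no unitary zeros either. We write points of $\R^n=\R^m\times\R^2\times\R^2$ as $(q,x,y)$, where $q=(t,s)\in\R^k\times\R$.

\subsection{An informal proof}\label{ss:inf}
There is an evident wrapping of $N$: fold $\R^m$ onto $B$, and wrap the two planes around the two spheres. A typical component of the preimage of $K_1$ is the product of a circle in $\R^m$, a point of the $x$-plane, and the whole $y$-plane. After the surgery, each component leaves a hole, around which the map represents $\mu_1$.

We cannot fill the holes, so we move them to infinity in the $x$-plane. This is possible because the preimage of $K_2$ is parallel to the $x$-plane and is never crossed. On the way we merge the holes, $L$ at a time. A channel of the $j$th generation carries $L^j\mu_1$, but by the Key Lemma it needs only the width $\lambda^j$. The channels therefore occupy only a bounded proportion of the plane. The holes left by $K_2$ are treated in the same way in the $y$-plane.

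The resulting map has derivative of order $\lambda^j$ in the $q$-directions along such a channel. To repair this we dilate $\R^m$ near the circle in question. There is room for the dilation because neighboring circles are assigned different channels.

We now give the details.

\subsection{Tubes}\label{ss:tubes}
Define the folding map
\[
\R^m\to B,\qquad(t,s)\mapsto\bigl(t\bmod\Z^k,\ \sigma(s)\bigr),\qquad\sigma(s)=2\pi\dist(s,\tfrac12\Z).
\]
Each component of the preimage of $U_i$ is a compact double of $U_i$. It has the form $\Gamma_i\times D_i$, where $\Gamma_i$ is the double of $\Delta_i$.

The components over $U_1$ are symmetric about hyperplanes $s\in\frac12\Z$. Those with $s\in\Z$ are the translates $T_1+a$, $a\in\Z^m$, of a single component $T_1$. The components over $U_2$ are symmetric about hyperplanes $s\in\frac14+\frac12\Z$. Those with $s\in\frac14+\Z$ are the translates $T_2+a$ of a single component $T_2$. We call the pairwise disjoint sets $T_i+a$ \emph{tubes}.

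Fix an integer $R\ge64$ such that $T_1\cup T_2$ lies in the ball of radius $R/4$ about the origin.

For $i=1,2$, let $Z_i$ be the union of $Y_i$, a cylinder $S_i\times I$, and $M$. Here $S_i\times\{1\}$ is identified with $S_i\subset Y_i$, and $S_i\times\{0\}$ is identified with the core $\{0\}\times S_i$ of the corresponding surgery piece of $M$. We regard $Z_i$ as a compact polyhedron with base point $z=(0,\infty)\in Y_i$. There is a Lipschitz map
\[
\Xi_i\colon K_i\times Z_i\to M .
\]
It is the inclusion on $K_i\times Y_i$, it sends $(\kappa,(\zeta,\tau))\in K_i\times(S_i\times I)$ to the point $(\tau\kappa,\zeta)$ of the surgery piece, and it is the second projection on $K_i\times M$.

Since $Y_i$ and $S_i$ are simply connected, $\pi_1Z_i=\Z^k$. By Lemma \ref{l:man}, the class of $S_i$ in $\pi_{r_i}Z_i$, which we again call $\mu_i$, is annihilated by $f$ or by $\bar f$. Fix $\lambda\ge2$ so large that Key Lemma \ref{l:key} applies to $\pm\mu_1$ and $\pm\mu_2$ with
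\[
L=\lambda^{4(m+1)} .
\]
From now on, $C$ denotes constants that may depend on all the choices made so far, but not on $j$, on $a$, or on the point under consideration.

\subsection{Tiles and lanes}
Put $R_j=R\lambda^j$. We define rectangles $Q_0\subset Q_1\subset\cdots$ in the plane, each with its lower left corner at the origin. Let $Q_0=I^2$. For even $j$, build $Q_{j+1}$ in three steps.
\begin{enumerate}[(1)]
\item Place $L$ copies of $Q_j$ side by side in a horizontal row.
\item Add a blank column of width $\lambda^j$ on the right.
\item Add on top a \emph{corridor} of full width, made of $2R_{j+1}^m+1$ horizontal bands of height $\lambda^{j+1}$.
\end{enumerate}
The second, fourth, and further even-numbered bands are the \emph{lanes of level $j+1$}. We label them bijectively by the elements of $(\Z/R_{j+1})^m$. For odd $j$, do the same with the two axes interchanged.

The rectangles $Q_j$ exhaust the positive quadrant. The copies of $Q_0$ in this quadrant are called \emph{tiles}. The infinite straight strip that contains a copy of a lane is called a \emph{strip}. It inherits the level and the label of the lane.

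\begin{lem}\label{l:pattern}\
\begin{enumerate}[\rm(a)]
\item The rectangle $Q_{2j}$ contains $L^{2j}$ tiles, and its sides are at most $CL^j$.
\item Enlarge each strip of level $j$ to its open $\lambda^j/2$-neighborhood. Then the enlarged horizontal strips are pairwise disjoint, form a locally finite family, and miss the origin. The same holds for the vertical ones.
\end{enumerate}
\end{lem}

\begin{proof}
Both sides of $Q_j$ are at least $L^{\lfloor j/2\rfloor}$. The blank column and the corridor of $Q_{j+1}$ have thickness at most
\[
3R^m\lambda^{(j+1)(m+1)}=3R^mL^{(j+1)/4}.
\]
They therefore enlarge the sides by factors of at most $1+CL^{-j/4}$. The product of these factors converges, which gives (a).

Placing copies side by side horizontally does not change the set of heights occupied by horizontal lanes. Stacking copies vertically, or adding a corridor on top, uses new heights only. By induction, the horizontal lanes project to a locally finite family of disjoint intervals on the positive vertical axis, and each interval has a well-defined level and label. Each is flanked by two bands of its own length that meet no other lane. This gives (b).
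\end{proof}

Let $\Sigma_{j,l}$ be the union of the strips of level $j\ge1$ and label $l$. For $a\in\Z^m$, write $[a]$ for its class in $(\Z/R_j)^m$, the level being clear from the context. Put
\[
\rho_{j,l}(x)=\max\{0,\ \lambda^j-2\dist(x,\Sigma_{j,l})\},\qquad\rho_a=\sum_{j\ge1}\rho_{j,[a]} .
\]
The functions $\rho_{j,l}$ are $2$-Lipschitz and vanish at the origin. By Lemma \ref{l:pattern}(b), at most two of them are nonzero at any given point.

Fix a Lipschitz map $e\colon(I^2,\partial I^2)\to(S^2,\infty)$ that restricts to a diffeomorphism from the interior of $I^2$ onto $S^2\setminus\{\infty\}$. Let $X\colon\R^2\to S^2$ be a translate of $e$ on each tile, and equal to $\infty$ elsewhere. It is a Lipschitz map.

\subsection{The networks}
In this subsection we fix $i\in\{1,2\}$ and omit it from the notation. Thus $D=[-2,2]^{r-1}$.

\begin{lem}\label{l:net}
For each $a\in\Z^m$ there is a locally Lipschitz map $\nu_a\colon D\times\R^2\to Z$ such that
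\[
\nu_a(v,x)=(v,X(x))\in Y\qquad\text{for }v\in\partial D,
\]
and almost everywhere
\[
|\partial_x\nu_a|\le C,\qquad|\partial_v\nu_a|\le C(1+\rho_a(x)).
\]
\end{lem}

\begin{proof}
Identify $D_0=[-\frac12,\frac12]^{r-1}\subset D$ with $I^{r-1}$. Choose a Lipschitz map $c\colon D\to D$ that is the identity on $\partial D$ and sends $D_0$ to $0$. Put $\beta(v)=(c(v),\infty)\in Y$, so that $\beta=z$ on $D_0$. We set $\nu_a(v,x)=\beta(v)$ wherever nothing else is prescribed below.

\emph{Tiles.} The map $(c,e)\colon D\times I^2\to D\times S^2$ sends the boundary into $Y$ and has degree $\pm1$ over the removed ball. By the relative Hurewicz theorem, its restriction to the boundary represents $\pm\mu$ in $\pi_rY$. This restriction is constant on $D_0\times(\text{top side of }I^2)$. Replace it there by a spheroid $\alpha_0$ that represents the opposite class, and take $\alpha_0$, $\alpha_j$ and $G_j$ from Key Lemma \ref{l:key}. The new boundary map is null-homotopic, so it has a Lipschitz extension to $D\times I^2$. We use this extension on every tile.

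\emph{Ports.} We now define $\nu_a$ on $D\times Q_j$ by induction, in the same way on all copies of $Q_j$. On $D\times\partial Q_j$ it will equal $\beta$, except on $D_0\times(\text{an interval of length }\lambda^j)$. We call this interval the \emph{port}. Over the port the map is $\alpha_j$, with the last coordinate affinely reparametrized in one of the two directions. The port lies on the top side if $j$ is even, and on the right side if $j$ is odd. For $j\ge1$ it is an end of the lane of level $j$ with label $[a]$.

The case $j=0$ was done above. For the induction step we may assume that $j$ is even. Let $\ell$ be the lane of $Q_{j+1}$ of level $j+1$ with label $[a]$. The ports of the $L$ copies of $Q_j$ face the corridor. Prolong each of them vertically to the lower side of $\ell$, keeping the map independent of the height. On these prolongations $|\partial_x\nu_a|\le C$ and $|\partial_v\nu_a|\le C\lambda^j$. If $j\ge1$, they lie in $\Sigma_{j,[a]}$, where $\rho_a\ge\lambda^j$. So the required bounds hold there.

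\emph{Merging.} We define a map $\pi\colon\partial\ell\to\partial I^2$ by going once around $\ell$, starting at its lower left corner.
\begin{enumerate}[$\diamond$]
\item The $L$ prolonged ports are sent affinely onto the $L$ consecutive equal parts of $I\times\{0\}$. Before, between and after them, up to the blank column, $\pi$ is locally constant.
\item The part of the lower side above the blank column is sent affinely onto $\{1\}\times I$.
\item The right end of $\ell$ is sent affinely onto $I\times\{1\}$.
\item The upper side is sent affinely onto $\{0\}\times I$, and the left end is sent to $(0,0)$.
\end{enumerate}
This map has speed at most $\lambda^{-j}$, and both sides of $\ell$ have length at least $\lambda^j$. Hence it is $C\lambda^{-j}$-Lipschitz for the Euclidean distance. Extending each coordinate separately, we obtain a $C\lambda^{-j}$-Lipschitz map $\pi\colon\ell\to I^2$.

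Regard $G_j$ as a map $D_0\times I^2\to Z$, with time as the last coordinate, and put
\[
\nu_a(v,x)=G_j(v,\pi(x))\qquad\text{on }D_0\times\ell .
\]
If the incoming ports carry $\alpha_j$ in the reversed direction, we first reflect $G_j$ in the first coordinate of $I^2$. This is allowed because the reflection of $L\alpha_j$ is the concatenation of $L$ reflected copies of $\alpha_j$.

The map so defined agrees with the prolonged ports. It equals $\alpha_{j+1}$, up to reparametrization, over the right end of $\ell$, which is the new port. It equals $z$ on the rest of $\partial(D_0\times\ell)$. It satisfies $|\partial_x\nu_a|\le C$ and $|\partial_v\nu_a|\le C\lambda^j\le C\rho_a$. This completes the induction step.

Every port is prolonged at the next step, and no port lies on a coordinate axis. So the maps fit together continuously on $D\times\R^2$.
\end{proof}

\subsection{A map to $M$}
Put $X_s=X$ if $\dist(s,\Z)\le\frac14$, and $X_s\equiv\infty$ otherwise. Put $X_s'=X$ if $s\in[0,\frac12]+\Z$, and $X_s'\equiv\infty$ otherwise. Define
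\[
F\colon\R^n\to N,\qquad F(t,s,x,y)=p\bigl((t,\sigma(s)),\ X_s(x),\ X_s'(y)\bigr).
\]
The map $X_s$ changes only where $\cos\sigma=0$, and $X_s'$ changes only where $\sin\sigma=0$. Hence $F$ is Lipschitz.

If $q$ lies in no tube, then $F(q,x,y)\in E$. Indeed, over the components of the preimage of $U_i$ that are not tubes, $F$ takes values in $K_i\times D_i\times\{\infty\}$. For $q=(\gamma,v)\in T_1+a=\Gamma_1\times D_1$ we have
\[
F(q,x,y)=\bigl(\kappa_1(\gamma,y),\ v,\ X(x)\bigr)\in K_1\times D_1\times S^2 ,
\]
where $\kappa_1\colon\Gamma_1\times\R^2\to K_1$ is Lipschitz and does not depend on $a$. On $T_2+a$ the same formula holds, with a map $\kappa_2$ and with $x$ and $y$ interchanged.

Let $\nu^i_a$ be the maps of Lemma \ref{l:net} for $Z_i$. Define $F'\colon\R^n\to M$ by
\[
F'(q,x,y)=
\begin{cases}
\Xi_1\bigl(\kappa_1(\gamma,y),\ \nu^1_a(v,x)\bigr)&\text{if }q=(\gamma,v)\in T_1+a,\\
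\Xi_2\bigl(\kappa_2(\gamma,x),\ \nu^2_a(v,y)\bigr)&\text{if }q=(\gamma,v)\in T_2+a,\\
F(q,x,y)&\text{otherwise.}
\end{cases}
\]
The formulas agree for $v\in\partial D_i$, so $F'$ is locally Lipschitz. Almost everywhere, $|\partial_xF'|+|\partial_yF'|\le C$ and
\begin{equation}\label{e:dq}
|\partial_qF'|\le
\begin{cases}
C\bigl(1+\rho_a(x)+\rho_a(y)\bigr)&\text{if }q\in(T_1\cup T_2)+a,\\
C&\text{if $q$ lies in no tube.}
\end{cases}
\end{equation}

\subsection{Dilation}
Choose a smooth function $\psi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac14]$, vanishes on $[\frac12,\infty)$, and satisfies $|\psi'|\le8$. Put
\[
W_j(q)=\psi\bigl(|q|/R_j\bigr)\frac{q}{\sqrt{1+|q|^2}},
\]
\[
\Phi_{x,y}(q)=q+\sum_{j\ge1}\sum_{a\in\Z^m}\bigl(\rho_{j,[a]}(x)+\rho_{j,[a]}(y)\bigr)W_j(q-a).
\]

\begin{lem}\label{l:dil}
The map $\Theta(q,x,y)=(\Phi_{x,y}(q),x,y)$ is an orientation-preserving, locally bi-Lipschitz homeomorphism of $\R^n$. It satisfies
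\[
|\Phi_{x,y}(q)-q|\le4|x|+4|y|,
\]
and $\varphi=F'\circ\Theta^{-1}$ is Lipschitz.
\end{lem}

\begin{proof}
Distinct points $a$ in the same class modulo $R_j$ are at distance at least $R_j$ from each other. So for each level and each label, at most one of the vectors $W_j(q-a)$ is nonzero. At most two of the functions $\rho_{j,l}$ are nonzero at $x$, and at most two at $y$. Hence, if we count the contributions of $x$ and $y$ separately, at most four terms contribute to $\Phi$ and to $D_q\Phi$ at any point.

Since $|W_j|\le1$, the map $\Phi$ is $4$-Lipschitz in $x$ and $4$-Lipschitz in $y$. Together with $\Phi_{0,0}=\mathrm{id}$, this gives the displacement bound.

For a unit vector $w\in\R^m$ we have
\[
\langle DW_j(q)w,w\rangle\ge\psi\bigl(|q|/R_j\bigr)(1+|q|^2)^{-3/2}-8/R_j .
\]
Each coefficient $\rho_{j,l}$ is at most $\lambda^j=R_j/R$. The negative terms therefore add up to at most $4\cdot8/R\le\frac12$, and
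\[
\langle D_q\Phi\,w,w\rangle\ge\tfrac12\qquad\text{everywhere.}
\]
If $q\in(T_1\cup T_2)+a$, then $|q-a|\le R/4$, and so $\psi(|q-a|/R_j)=1$ for all $j$. At such points we get the better bound
\[
\langle D_q\Phi\,w,w\rangle\ge\tfrac12+(1+R^2)^{-3/2}\bigl(\rho_a(x)+\rho_a(y)\bigr).
\]

The first bound shows that each $\Phi_{x,y}$ is an orientation-preserving diffeomorphism of $\R^m$ with $2$-Lipschitz inverse. This implies the assertions about $\Theta$. The two bounds and \eqref{e:dq} give
\[
|\partial_qF'|\cdot\|(D_q\Phi)^{-1}\|\le C .
\]
The derivatives of $F'$ and of $\Phi$ in $x$ and $y$ are bounded. By the chain rule, the locally Lipschitz map $\varphi$ has bounded derivative almost everywhere, so it is Lipschitz.
\end{proof}

\subsection{The degree}\label{ss:deg}
Choose an open ball $O'$ in the interior of $B\setminus(U_1\cup U_2)$ and an open disc $O''\subset S^2\setminus\{\infty\}$. The set $O=p(O'\times O''\times O'')$ lies in $E$, and hence in both $N$ and $M$. Let $\omega$ be a nonnegative $n$-form with compact support in $O$ and total integral $1$.

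The map $F$ takes values in $O$ only if $s\in(0,\frac14)+\Z$ and both $x$ and $y$ lie in tiles. Each product of a unit lattice cube of $\R^m$ with two tiles covers $O$ exactly once, and always with the same orientation. We orient $M$ so that $F^*\omega\ge0$.

We claim that $F'^*\omega=F^*\omega$ almost everywhere. Only the tubes need to be checked, and there $F^*\omega=0$. The map $\Xi_i$ sends $K_i\times Y_i$ and $K_i\times(S_i\times I)$ into the complement of $O$. So over a tube, on the open set where $F'\in O$, the map $F'$ coincides with $\nu_a^i$. It then depends on only $r_i+1<n$ variables, and $F'^*\omega=0$ as well.

Put $\Omega_j=[0,L^j]^m\times Q_{2j}\times Q_{2j}$. By Lemmas \ref{l:pattern}(a) and \ref{l:dil}, the set $\Theta(\Omega_j)$ lies in the ball of radius $CL^j$ about the origin. Since $\varphi^*\omega\ge0$, we obtain
\[
\int_{B_{CL^j}(0)}\varphi^*\omega\ \ge\ \int_{\Omega_j}F^*\omega\ =\ L^{jm}\cdot L^{2j}\cdot L^{2j}=L^{jn}.
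\]
The form $\vol_M-\vol(M)\,\omega$ is exact and $\varphi$ is Lipschitz. By Stokes' theorem, the pullback of this form has integral $O(L^{j(n-1)})$ over the same ball. Hence $M_f$ is elliptic.

\subsection{Final steps}

\begin{proof}[Proof of Theorem \ref{B}]
The implication (i)$\Rightarrow$(ii) follows from Lemma \ref{l:man} and from what we have just proved. The implication (ii)$\Rightarrow$(iii) is trivial.

Assume (iii), and let $\chi\in(\C^*)^k$ be a zero of $f$. The cellular chains of $\tilde M$ with complex coefficients form a finite free complex over $\Lambda\otimes\C$. Suppose that its specialization at $\chi$ were acyclic. By Nakayama's lemma, its localization at the maximal ideal of $\chi$ would be acyclic too. This is impossible, since the localization of $(\Lambda/(f))\otimes\C$ is nonzero.

Thus $\cV(M)$ contains the zero set of $f$, or its image under inversion, depending on conventions. Since $k\ge2$, this set has no isolated points. By Theorem \ref{A}, it contains no unitary character.
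\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The polynomial $f=3+t_1+t_2$ has no unitary zeros, so the $7$-manifold $M_f$ is elliptic. Since $f$ vanishes on a curve in $(\C^*)^2$, the space $(\Lambda/(f))\otimes\Q$ is infinite-dimensional. By Lemma \ref{l:man}, so is $H_3(\tilde M_f;\Q)$.

In dimension $n>7$, take $M_f\times T^{n-7}$ and the product of $\varphi$ with the covering map of the torus. The estimate of Section \ref{ss:deg} shows that this manifold is elliptic. Its universal cover is homotopy equivalent to $\tilde M_f$.
\end{proof}

\section{Open questions}\label{s:open}

\subsection{Quasiregular maps}
The map $\varphi$ has zero degree on arbitrarily large regions, and it is far from being open or discrete. Our method gives no information about the following question.

\begin{quest}
Is $M_f$ quasiregularly elliptic for $f=3+t_1+t_2$?
\end{quest}

A negative answer would separate the two notions of ellipticity in dimension $7$; compare \cite{MP}. A positive answer would give a quasiregularly elliptic manifold whose universal cover has an infinite Betti number.

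\subsection{Further questions}
Theorem \ref{B} deals with hypersurfaces. It is natural to expect that components of higher codimension behave in the same way.

\begin{quest}
Let $W\subset(\C^*)^k$ be an algebraic set defined over $\Q$ that contains no unitary character. Is there a closed elliptic manifold with fundamental group $\Z^k$ whose jump locus is the union of $W$, its inverse, and the trivial character?
\end{quest}

In dimensions at most four, the classification described in \cite{MP} shows that universal covers of closed elliptic manifolds have finite Betti numbers. Our examples begin in dimension seven.

\begin{quest}
Does Theorem \ref{C} hold in dimensions five and six?
\end{quest}

\end{document}
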